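# Complex conjugation and primitive root densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Lenstra, Moree and Stevenhagen, the Galois group of the field generated by all radicals of a rational number $r\ne0,\pm1$ is the kernel of an explicit quadratic character on a product of local groups. As a consequence, the correction factors in primitive root problems are character sums.

We prove this theorem by computing one commutator with complex conjugation. The proof needs no Kummer theory, no theorem on abelian or irreducible binomials, and no degree of a radical extension. It works in any rank, and its coordinates also shorten the density computations for arithmetic progressions and near-primitive roots.

## 1. Introduction

Let $r\ne0,\pm1$ be a rational number. In 1927, Artin predicted the density of the set of primes modulo which $r$ is a primitive root. With finitely many exceptions, these are the primes that split completely in none of the fields $F_p=\mathbf Q(\zeta_p,\sqrt[p]r)$, with $p$ prime. If these conditions were independent, the density would be
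$$C(r)=\prod_p\Bigl(1-\frac1{[F_p:\mathbf Q]}\Bigr).\tag{1.1}$$
They can be dependent, because $\sqrt r$ lies in a cyclotomic field; see [13] for the history. Hooley [4] proved under the generalized Riemann hypothesis (GRH) that for non-square $r$ the density is $E(r)C(r)$. Here $E(r)=1$ if the discriminant $D$ of $F_2$ is even, and
$$E(r)=1-\prod_{p\mid D}\frac{-1}{[F_p:\mathbf Q]-1}\tag{1.2}$$
if $D$ is odd.

Lenstra [7] extended Hooley's method to many variants of the problem. Under GRH, each density is the Haar measure of a set of admissible Frobenius elements in $G=\operatorname{Gal}(F_\infty/\mathbf Q)$, where $F_\infty$ is generated by all radicals of $r$. Computing this measure is an algebraic problem, in which GRH plays no part.

That problem was solved by Lenstra, Moree and Stevenhagen [8]. They embed $G$ in a group $A=\prod_pA_p$ of automorphisms of the multiplicative group of radicals. Their main result has two parts. First, $G$ is the kernel of an explicit quadratic character $\chi=\prod_p\chi_p$ of $A$ [8, Theorem 2.9]. Second, a product set $S=\prod_pS_p$ of measure $\nu(S)$ in $A$ contains a fraction
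$$\delta(S)=\Bigl(1+\prod_pE_p\Bigr)\nu(S)\tag{1.3}$$
of $G$, where $E_p$ is the mean of $\chi_p$ on $S_p$ [8, Theorem 3.3]. The second part is a short integration. The difficulty lies in the first, and more precisely in the inclusion $\ker\chi\subset G$.

The earlier proofs known to us take two steps. One determines which radicals lie in a cyclotomic field, and one converts the answer into information about $G$. In [8], the first step is Schinzel's theorem on abelian binomials [12], and the second is Kummer duality over the maximal cyclotomic extension of $\mathbf Q$. The later papers [1, 10] rely on this argument, and [11] develops the theory over other fields. At finite level, the classical route starts from an irreducible binomial $X^n-r$, finds the powers of a root that lie in $\mathbf Q(\zeta_n)$, and counts degrees [3, 5]. An elementary version for $r=2$, which lists the subfields of $\mathbf Q(\sqrt[n]2)$, is in [2].

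We omit both steps and write down the required elements of $G$ directly. The $n$-th roots of a positive rational number are the vertices of a regular $n$-gon, on which complex conjugation acts as a reflection. Its conjugates in $G$ are again reflections, and a product of two reflections is a rotation. These rotations suffice. The only fact about higher radicals that enters is that the real $p$-th root of a non-$p$-th power is irrational.

Commutators are a familiar tool for binomials. They occur in Wójcik's short proof of Schinzel's theorem [15] and in [6, VI, §§9–11], and our identity (2.4) is the computation behind Sah's lemma, applied to $-1$. What we add is the observation that complex conjugation alone yields the exact group $G$, including its part at the prime 2. The theorems themselves are not new.

Section 2 determines $G$. Section 3 deduces (1.3) in the same way as [8], which completes the proof of the main result. The remaining sections are applications. In Section 4 we obtain (1.2) and its version for arithmetic progressions from one integral, without the separate treatment that [8] gives to the case where $-r$ is a square. Section 5 deals with near-primitive roots, and Section 6 with arbitrary rank.

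## 2. The Galois group of $F_\infty$

We work in $\mathbf C$, put $\zeta_n=\exp(2\pi i/n)$, and write $\mu_\infty$ for the group of roots of unity. For $r\in\mathbf Q^*\setminus\{\pm1\}$, let
$$R_n=\{x\in\mathbf C^*:x^n\in\langle r\rangle\},\qquad R_\infty=\bigcup_{n\ge1}R_n,$$
and put $F_n=\mathbf Q(R_n)$ and $F_\infty=\mathbf Q(R_\infty)$. Let $A$ be the group of automorphisms of the group $R_\infty$ that fix its rational elements. Restriction gives an injection
$$G=\operatorname{Gal}(F_\infty/\mathbf Q)\longrightarrow A=\operatorname{Aut}_{R_\infty\cap\mathbf Q^*}(R_\infty),\tag{2.1}$$
continuous for the topologies of pointwise convergence. As $G$ is compact, we may view it as a closed subgroup of $A$.

Write $r=\pm\rho^e$, where $\rho\in\mathbf Q_{>0}$ and $e\ge1$ is the greatest common divisor of the exponents in the prime factorization of $r$. For $x\in\mathbf Q$, the positive real number $\rho^x$ is then rational only if $x\in\mathbf Z$. Polar decomposition gives
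$$R_\infty=\mu_\infty\times\rho^{\mathbf Q},\qquad R_\infty\cap\mathbf Q^*=\pm\rho^{\mathbf Z}.$$

An element of $A$ acts on the torsion subgroup $\mu_\infty$ by an exponent $a\in\widehat{\mathbf Z}^*$. As it fixes $\rho$, it multiplies the numbers $\rho^{1/n}$ by a compatible system of $n$-th roots of unity. So it has the form
$$\zeta_n\mapsto\zeta_n^a,\qquad\rho^{1/n}\mapsto\zeta_n^b\rho^{1/n}\qquad(n\ge1)\tag{2.2}$$
with $b\in\widehat{\mathbf Z}$. Conversely, every pair $(a,b)\in\widehat{\mathbf Z}^*\times\widehat{\mathbf Z}$ defines an element of $A$ by (2.2). It sends $\zeta_n^x\rho^{1/n}$ to $\zeta_n^{ax+b}\rho^{1/n}$. Thus $A$ is the profinite group of affine maps $x\mapsto ax+b$ of $\widehat{\mathbf Z}$.

**2.3. Lemma.** *The group $G$ contains the translation $(1,2b)$ for every $b\in\widehat{\mathbf Z}$.*

**Proof.** The set $B=\{b:(1,2b)\in G\}$ is a closed subgroup of $\widehat{\mathbf Z}$. Complex conjugation $c\in G$ is the map $x\mapsto-x$. For $\sigma=(a,b)\in G$, the conjugate $\sigma c\sigma^{-1}$ is $x\mapsto2b-x$, so we have
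$$\sigma c\sigma^{-1}c=(1,2b)\tag{2.4}$$
and $b\in B$. For each prime $p$, the irrational number $\rho^{1/p}$ is moved by some $(a,b)\in G$, and this $b$ is not in $p\widehat{\mathbf Z}$. So $B$ is contained in no $p\widehat{\mathbf Z}$. It therefore maps onto every $\mathbf Z/n\mathbf Z$ and, being closed, equals $\widehat{\mathbf Z}$. $\square$

We use two textbook facts on roots of unity, which are also used in [8].

(i) The cyclotomic polynomials are irreducible over $\mathbf Q$. Hence every $a\in\widehat{\mathbf Z}^*$ is the first coordinate of some element of $G$.

(ii) A quadratic field $L=\mathbf Q(\sqrt y)$ lies in $\mathbf Q(\mu_\infty)$. The automorphism $\zeta\mapsto\zeta^a$ multiplies $\sqrt y$ by $\chi_L(a)$, where $\chi_L$ is the Dirichlet character of $L$, of conductor $|\operatorname{disc}L|$.

Put $K=\mathbf Q(\sqrt\rho)$. For $\alpha=(a,b)\in A$, set
$$\psi_K(\alpha)=\alpha(\sqrt\rho)/\sqrt\rho=(-1)^b,\qquad\chi_K(\alpha)=\chi_K(a).$$
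Both are continuous characters of $A$.

**2.5. Theorem.** *For every $r\in\mathbf Q^*\setminus\{\pm1\}$, the group $G$ is the kernel of $\chi=\psi_K\chi_K:A\to\{\pm1\}$, and it has index $2$ in $A$.*

**Proof.** By (ii) we have $G\subset\ker\chi$. Given $(a,b)\in\ker\chi$, use (i) to choose $(a,b')\in G$. Then $(-1)^b=\chi_K(a)=(-1)^{b'}$, so $b-b'$ is even. By Lemma 2.3, the product $(1,b-b')(a,b')=(a,b)$ lies in $G$. The index is 2 because $\chi(1,1)=-1$. $\square$

**2.6. Remarks.** **1.** In [8] one may take $K=\mathbf Q(\sqrt{-\rho})$ instead. This multiplies both $\psi_K(\alpha)$ and $\chi_K(\alpha)$ by $\alpha(i)/i=\pm1$. So $\chi$ is unchanged, and Theorem 2.5 covers both choices.

**2.** The two facts we quoted are themselves contained in the theorem. Fact (i) says that $G$, like $\ker\chi$, maps onto $\widehat{\mathbf Z}^*$. Fact (ii) for the field $K$ is the inclusion $G\subset\ker\chi$.

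## 3. The correction factor as a character sum

The Chinese remainder theorem gives $A=\prod_pA_p$, with $A_p$ the affine group of $\mathbf Z_p$. The character of a quadratic field $L$ factors as $\chi_L=\prod_p\chi_{L,p}$. Here $\chi_{L,p}$ is a character of $\mathbf Z_p^*$ whose conductor is the $p$-part of $\operatorname{disc}L$; for odd $p\mid\operatorname{disc}L$ it is the Legendre symbol. So the character in Theorem 2.5 is $\chi=\prod_p\chi_p$, with
$$\chi_2(a,b)=(-1)^b\chi_{K,2}(a),\qquad\chi_p(a,b)=\chi_{K,p}(a)\quad(p>2).\tag{3.1}$$
The next theorem therefore applies to our Galois group. Its proof, and that of the corollary, are those of [8].

**3.2. Theorem.** *Let $A=\prod_pA_p$ be a product of profinite groups, with Haar probability measure $\nu=\prod_p\nu_p$. Let $\chi_p:A_p\to\{\pm1\}$ be continuous characters, almost all trivial, whose product $\chi$ is non-trivial, and put $G=\ker\chi$. Let $S=\prod_pS_p$, where each $S_p\subset A_p$ is measurable of positive measure. Then*
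$$\delta(S):=\frac{\nu(G\cap S)}{\nu(G)}=\Bigl(1+\prod_pE_p\Bigr)\nu(S),\qquad E_p=\frac1{\nu_p(S_p)}\int_{S_p}\chi_p\,d\nu_p.$$

**Proof.** The group $G$ has measure $\frac12$ and indicator function $\frac12(1+\chi)$. Hence
$$\delta(S)=\int_S(1+\chi)\,d\nu=\prod_p\nu_p(S_p)+\prod_pE_p\,\nu_p(S_p).\qquad\square$$

**3.3. Corollary.** *Suppose $\nu(S)>0$. Then $\delta(S)=0$ if and only if each $\chi_p$ is almost everywhere constant on $S_p$ and these constants have product $-1$.*

**Proof.** We have $|E_p|\le1$, with equality exactly when $\chi_p$ is almost everywhere constant on $S_p$. $\square$

**3.4. Remark.** In [8], the group $A_p$ is defined as the group of automorphisms of $R_{p^\infty}=\bigcup_kR_{p^k}$ that fix its rational elements. This agrees with our definition. Indeed, let $e'$ be the part of $e$ prime to $p$. Put $\tau=\pm\rho^{e'}$, with the sign of $r$ if $p$ is odd and the positive sign if $p=2$. Then $R_{p^\infty}$ is generated by the $p$-power roots of unity and the real $p$-power roots of $\tau$. Its rational elements are the powers of $\tau$, together with their negatives if $p=2$. As in (2.2), the automorphisms in question form the affine group of $\mathbf Z_p$. Restriction from our $A_p$ is the isomorphism $(a,b)\mapsto(a,e'b)$.

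## 4. Artin's conjecture and primes in arithmetic progressions

From now on, $e_p$, $f_p$, $t_p$, $d_p$ and $D_p$ denote the largest powers of $p$ dividing the integers $e$, $f$, $t$, $d$ and $D$.

Let $r\ne-1$ be a non-square rational number, and put $D=\operatorname{disc}F_2$. Let $f\ge1$, and let $a_0$ be an integer coprime to $f$. The primes congruent to $a_0$ modulo $f$ with primitive root $r$ correspond to the set $S$ of those $(a,b)\in A$ that satisfy $a\equiv a_0\bmod f$ and act non-trivially on $R_p$ for every prime $p$.

For odd $p$, the group $R_p$ is generated by $\zeta_p$ and the real $p$-th root $\pm\rho^{e/p}$ of $r$. So $(a,b)$ is trivial on $R_p$ if and only if
$$a\equiv1\bmod p\qquad\text{and}\qquad eb\equiv0\bmod p.\tag{4.1}$$
By Theorem 2.5 the group $G$ maps onto $A_p$, since the value of $\chi$ can be adjusted by changing $b$ at 2. Hence $[F_p:\mathbf Q]=p(p-1)/(p,e)$ for odd $p$.

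**4.2. Theorem.** *Suppose that $r$ is not a $p$-th power for any prime $p$ dividing $(a_0-1,f)$. Then $\delta(S)=E\cdot C$, where*
$$C=\frac1{\phi(f)}\prod_{p\mid(a_0-1,f)}\Bigl(1-\frac1p\Bigr)\prod_{p\nmid f}\Bigl(1-\frac1{[F_p:\mathbf Q]}\Bigr).$$
*We have $E=1$ if $D_2\nmid f$, and otherwise*
$$E=1-\prod_{p\mid(D,f)}\chi_{F_2,p}(a_0)\prod_{p\mid D,\ p\nmid f}\frac{-1}{[F_p:\mathbf Q]-1}.$$

**Proof.** The Haar measure on $A$ is the product of those on $\widehat{\mathbf Z}^*$ and $\widehat{\mathbf Z}$, and we integrate over $b$ first. For fixed $a$, the condition $(a,b)\in G$ prescribes only the parity of $b$. So the components of $b$ at odd primes remain independent and uniformly distributed. By (4.1), the condition at an odd prime $p$ holds with probability
$$w_p(a)=\begin{cases}1-(p,e)/p&\text{if }a\equiv1\bmod p,\\1&\text{otherwise.}\end{cases}$$
By (ii), an element $(a,b)\in G$ moves $\sqrt r$ exactly when $\chi_{F_2}(a)=-1$. Putting $w_2=\frac12$, we find
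$$\delta(S)=\int_{a\equiv a_0\bmod f}\bigl(1-\chi_{F_2}(a)\bigr)\prod_pw_p(a)\,da=\prod_pI_p-\prod_pJ_p.\tag{4.3}$$
Here $I_p$ and $J_p$ are the integrals of $w_p$ and $w_p\chi_{F_2,p}$ over the set $U_p=\{a\in\mathbf Z_p^*:a\equiv a_0\bmod f_p\}$, which has measure $1/\phi(f_p)$.

For $p\nmid f$ we have $I_p=1-1/[F_p:\mathbf Q]$. For $p\mid f$, the function $w_p$ is constant on $U_p$, with value $1-1/p$ if $p\mid a_0-1$ and value 1 otherwise. Thus $\prod_pI_p=C$.

For $p\nmid D$ we have $J_p=I_p$, so let $p\mid D$. If $p\mid2f$, then $w_p$ is constant on $U_p$, and $J_p/I_p$ is the mean of $\chi_{F_2,p}$ on the coset $U_p$. This mean is $\chi_{F_2,p}(a_0)$ if $D_p\mid f$, which is automatic for odd $p$, and 0 otherwise. If $p\nmid2f$, then the Legendre symbol has integral 0 and equals 1 on the support of $1-w_p$. So $J_p=I_p-1$, and $J_p/I_p=-1/([F_p:\mathbf Q]-1)$. Substitution in (4.3) gives the result. $\square$

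This is [8, Theorem 5.7], a formula first obtained by Moree [9]. For $f=1$ it reduces to (1.1) and (1.2), which is [8, Theorem 4.2]. The integrand in (4.3) is a profinite form of the weight in Moree's heuristic [9, §5].

## 5. Near-primitive roots

Let $r\in\mathbf Q^*\setminus\{\pm1\}$ be arbitrary, and let $t\ge1$. For a power $P$ of $p$, let $H_p(P)\subset A_p$ be the subgroup acting trivially on $R_P$, and let $m(P)$ be its measure. In particular, $m(1)=1$. The primes modulo which $r$ generates a subgroup of index $t$ correspond to
$$S=\prod_pS_p,\qquad S_p=H_p(t_p)\setminus H_p(pt_p).\tag{5.1}$$
With $d=\operatorname{disc}\mathbf Q(\sqrt\rho)$, put $s_p=d_p$ for odd $p$, and
$$s_2=\begin{cases}\operatorname{lcm}(2e_2,d_2)&\text{if }r>0,\\2e_2&\text{if }r<0\text{ and }d_2=4e_2,\\\operatorname{lcm}(4e_2,d_2)&\text{if }r<0\text{ and }d_2\ne4e_2.\end{cases}$$

**5.2. Lemma.** *The character $\chi_p$ is trivial on $H_p(P)$ if and only if $s_p\mid P$. We have $m(P)=(P,e)/(P\phi(P))$, except that this value is halved if $r<0$ and $P$ is an even divisor of $e$.*

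**Proof.** If $P$ is odd or $r>0$, then $r$ has a real $P$-th root $\pm\rho^{e/P}$. So $H_p(P)$ is given by the independent conditions $a\equiv1$ and $eb\equiv0$ modulo $P$. This gives $m(P)$, and the claim on $\chi_p$ follows from (3.1).

Let $P$ be even and $r<0$. Then $R_P$ is generated by $\zeta_P$ and $\zeta_{2P}\rho^{e/P}$. So $H_2(P)$ is given by
$$a=1+Pu\quad(u\in\mathbf Z_2),\qquad eb\equiv uP/2\bmod P.$$
If $P\mid e$, this says that $u$ is even and $b$ is arbitrary. Then $m(P)=1/(2\phi(P))$ and $\chi_2$ is non-trivial.

If $2e_2\mid P$, it says that $u$ is arbitrary and $b\equiv uP/(2e_2)\bmod P/e_2$. This gives $m(P)$, and shows that on $H_2(P)$ we have
$$\chi_2(a,b)=(-1)^{uP/(2e_2)}\chi_{K,2}(1+Pu).$$
For $P=2e_2$, this is trivial exactly when $\chi_{K,2}$ has conductor $2P=4e_2$. For $4e_2\mid P$, it is trivial exactly when $d_2\mid P$. $\square$

If $r$ is a square and $t$ is odd, then $S_2$ is empty. In all other cases, the lemma shows that each index $j_p=m(t_p)/m(pt_p)$ is at least 2.

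**5.3. Theorem.** *Unless $r$ is a square and $t$ is odd, the set (5.1) satisfies*
$$\delta(S)=\Bigl(1+\prod_pE_p\Bigr)\prod_p\bigl(m(t_p)-m(pt_p)\bigr),\qquad E_p=\begin{cases}1&\text{if }s_p\mid t_p,\\-1/(j_p-1)&\text{if }s_p=pt_p,\\0&\text{otherwise.}\end{cases}$$

**Proof.** By Lemma 5.2, the integral of $\chi_p$ over $H_p(P)$ is $m(P)$ if $s_p\mid P$, and 0 otherwise. Subtract the values for $P=t_p$ and $P=pt_p$, and apply Theorem 3.2. $\square$

For odd $p$, the factor $E_p$ differs from 1 only if $p\mid d$ and $p\nmid t$, and it then equals $-1/([F_p:\mathbf Q]-1)$. In the case $s_2=2t_2$, we have $E_2=-1$ if $t_2=1$, or if $r<0$ and $t_2=e_2$, and $E_2=-1/3$ otherwise. This is [8, Theorem 6.4], written in terms of the positive number $\rho$. The densities go back to Wagstaff [14], and the numbers $s_p$ also appear in [1, Theorem 1.2].

## 6. Generalizations

The argument of Section 2 does not depend on the rank. Let $\Gamma\subset\mathbf Q^*$ be any subgroup, and let $R$ be the group of complex numbers having a positive power in $\Gamma$. Put $W=R\cap\mathbf R_{>0}$ and $\Gamma_0=W\cap\mathbf Q$, so that $R=\mu_\infty\times W$. Let $X=\operatorname{Hom}(W/\Gamma_0,\mu_\infty)$ be the compact dual of the discrete torsion group $W/\Gamma_0$. As in (2.2), the group $A=\operatorname{Aut}_{R\cap\mathbf Q^*}(R)$ consists of the maps
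$$(a,\beta):\ \zeta w\longmapsto\zeta^a\beta(w)\,w\qquad(a\in\widehat{\mathbf Z}^*,\ \beta\in X).$$

**6.1. Theorem.** *An element $(a,\beta)\in A$ lies in $G=\operatorname{Gal}(\mathbf Q(R)/\mathbf Q)$ if and only if $\beta(\sqrt y)=\chi_{\mathbf Q(\sqrt y)}(a)$ for every non-square $y\in\Gamma_0$.*

**Proof.** The condition is necessary by (ii). For $\sigma=(a,\beta)\in G$, identity (2.4) reads $\sigma c\sigma^{-1}c=(1,\beta^2)$. So the closed subgroup $B=\{\beta\in X:(1,\beta^2)\in G\}$ contains the second coordinate of every element of $G$. Each $w\in W\setminus\Gamma_0$ is irrational, hence moved by $G$. Thus $B$ has trivial annihilator in $W/\Gamma_0$, and $B=X$ by Pontryagin duality.

Now let $(a,\beta)$ satisfy the condition, and choose $(a,\beta')\in G$ by (i). The character $\beta/\beta'$ is trivial on the 2-torsion of $W/\Gamma_0$, so it is a square in $X$. Hence $(a,\beta)=(1,\beta/\beta')(a,\beta')$ lies in $G$. $\square$

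For finitely generated $\Gamma$ this recovers [10, Theorem 2.5]. For $\Gamma=\mathbf Q^*$ it is the description of the maximal radical extension of $\mathbf Q$ stated in [8, Section 7].

Finally, the application to Serre curves in [8, Section 8] needs no analogue of Lemma 2.3, since for these curves the equality $G=\ker\chi$ holds by definition. Theorem 3.2 applies to them with $A_p=\mathrm{GL}_2(\mathbf Z_p)$, exactly as in [8].
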